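\documentclass{appolb}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ab}{\overline\alpha_s}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bu}{{\bf u}}
\newcommand{\br}{{\bf r}}
\newcommand{\bs}{{\bf s}}
\newcommand{\F}{{\cal F}}
\newcommand{\V}{{\cal V}}
\begin{document}
\title{Final states with positive weights from the running coupling BK equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The known resummed forms of the BK equation, and the KGBJS equation built on them, describe saturation by a negative term. We obtain an exact resummed form for the high energy factorizable gluon density in which all weights are nonnegative. It includes the running coupling of Balitsky and Braun and needs no azimuthal averaging. We prove that the solution exists, is unique and remains nonnegative at all $x$, and that the sum over emissions converges. The parent dipole and smallest dipole prescriptions are shown to violate positivity. Finally we give a positive extension which includes the kinematical constraint.
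\end{abstract}

\PACS{12.38.Bx, 12.38.Cy}

\section{Introduction}
In high energy factorization \cite{CCH} a hadronic cross section is a convolution of a matrix element with a gluon density $\F$ which depends on transverse momentum. At small $x$ the density saturates \cite{GLR} and its evolution is given by the Balitsky-Kovchegov (BK) equation \cite{Bal96,Kov99}. To generate final states one needs this equation in an exclusive form, where unresolved and virtual emissions are collected in a form factor. Such forms were found at fixed coupling in \cite{KGBJS,Kutak12} and led to the KGBJS extension of the CCFM equation, see \cite{KutakLC,Kutak26}. Their nonlinear term is subtracted from the real emission term, so the iteration does not define probabilities.

Present parton showers with saturation \cite{SWZ1,SWZ2,Ke} are based on the GLR equation instead. One of the reasons given is that the BK equation in momentum space lacks a probabilistic interpretation \cite{SWZ1,CS}. For the linear equation at fixed coupling such an interpretation is known \cite{Pry}. With running coupling even the sign of $\F$ is in question. Giraud and Peschanski \cite{GP} pointed out a conflict between $\F\ge0$ and a coupling which runs with the dipole size. Langevin evolution of Wilson lines, as in \cite{LM}, guarantees positivity, but several running coupling prescriptions have no Langevin form \cite{ABLS}.

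Here we show that the BK equation with the running coupling kernel of \cite{Bal06,Braun07} preserves positivity, and that it is exactly a ladder of emissions with nonnegative weights. As in \cite{KutakLC} we work at large $N_c$ with a homogeneous target of radius $R$.

\section{Exclusive form of the running coupling BK equation}
Let $Y=\ln(x_0/x)$, $\ab=N_c\alpha_s/\pi$ and $k\equiv|\bk|$. The dipole $S$-matrix and the factorizable density, normalized as in \cite{Kutak26}, are
\be
S(Y,\br)=\int d^2\bk\,e^{i\bk\cdot\br}f(Y,\bk),\qquad
\F=\frac{N_c^2R^2}{2\pi}\,\eta\,f,\qquad \eta(\bk)=\frac{k^2}{\ab(k)}.
\ee
We treat $f_Y=f(Y,\cdot)$ as a measure, so it may contain delta functions. An empty target has $f=\delta^2(\bk)$. The evolution equation reads
\be
\label{eq:bk}
\partial_YS(\br)=\int d^2\bs\,K(\br,\bs)\,[S(\bs)S(\br-\bs)-S(\br)],
\ee
where
\begin{align}
K&=-\frac12\int\frac{d^2\bq_1d^2\bq_2}{(2\pi)^2}\,W(\bq_1,\bq_2)\,e^{i(\bq_1+\bq_2)\cdot\bs}
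(1-e^{-i\bq_1\cdot\br})(1-e^{-i\bq_2\cdot\br}),\nonumber\\
W&=\frac{1}{2\pi}\frac{\eta(\bq_1+\bq_2)}{\eta(\bq_1)\eta(\bq_2)}.
\label{eq:W}
\end{align}
These are eqs.~(78) and (61) of Braun \cite{Braun07}, whose $\eta$ is $N_c/2\pi$ times ours. He obtained them from the bootstrap condition \cite{Braun95,Levin}. The same triumvirate of couplings results from Balitsky's sum of quark bubbles \cite{Bal06}, before it is approximated in coordinate space (for another scheme see \cite{KW}). For constant $\ab$ eq.~(\ref{eq:bk}) is the leading order BK equation.

We make the following assumptions:
\begin{itemize}
\item The coupling is positive, bounded by $a_0$, and for some $\kappa\ge0$
\be
\label{eq:coupling}
1\le\ab(q)/\ab(q')\le(q'/q)^\kappa\qquad\mbox{for }0<q\le q'.
\ee
This covers a fixed coupling and the one-loop coupling frozen sharply or smoothly in the infrared. We put $A=2^\kappa a_0$ and $c=(20+24\kappa)A$.
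\item The initial condition $f_0$ is a probability measure with a finite mean of $k$. Gaussian distributions and Coulomb tails $1/k^4$ are allowed. No azimuthal symmetry is required.
\end{itemize}

Insert into (\ref{eq:bk}) the Fourier representations of $S(\bs)$ and $S(\br-\bs)$, with momenta $\bk_1$ and $\bk_2$. The integral over $\bs$ sets $\bq_1+\bq_2=\bl\equiv\bk_2-\bk_1$. The term $S(\br)$ sets $\bq_1+\bq_2=0$ and drops out, since $\eta(0)=0$. Multiplying out the exponentials gives, for $\varphi(\bk)=e^{i\bk\cdot\br}$,
\begin{align}
\label{eq:boltz}
\partial_Y\langle\varphi,f\rangle=\frac12\int& d^2\bk_1d^2\bk_2\,f(\bk_1)f(\bk_2)\int d^2\bq\;W(\bq,\bl-\bq)\\
&\times[\varphi(\bk_1+\bq)+\varphi(\bk_2-\bq)-\varphi(\bk_1)-\varphi(\bk_2)],\nonumber
\end{align}
where $\langle\varphi,f\rangle=\int d^2\bk\,\varphi f$. This is a Boltzmann equation with the nonnegative collision rate $W$. The bracket vanishes at both poles of $W$, so the integral converges absolutely.

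By a solution we mean a family of real measures $f_Y$, \emph{of either sign}, which satisfies (\ref{eq:boltz}) integrated over $Y$ and has $\int d^2\bk\,(1+k)|f_Y|$ bounded on bounded intervals of $Y$. The equation then holds for all Lipschitz $\varphi$. Indeed, superpositions of plane waves give all Schwartz functions, and one concludes by dominated convergence using (\ref{eq:size}) below. Distances are measured by
\[
\|g-f\|=\sup\{|\langle\varphi,g-f\rangle|:\ |\varphi(\bk)-\varphi(\tilde\bk)|\le|\bk-\tilde\bk|\}.
\]
The corresponding $S$-matrices differ by at most $r\|g-f\|$.

We introduce a resolution scale $\mu$ through $W_\mu=W\theta(q_1-\mu)\theta(q_2-\mu)$. The total collision rate is minus twice the gluon Regge trajectory:
\be
\label{eq:Gamma}
\Gamma(l)=\int d^2\bq\,W_\mu(\bq,\bl-\bq)=-2\omega_\mu(l).
\ee
Our main results are the following.
\begin{itemize}
\item[(A)] For each $\mu\ge0$, eq.~(\ref{eq:boltz}) with the rate $W_\mu$ has exactly one solution $f^\mu$ starting from $f_0$. It is a probability measure for all $Y\ge0$, so that $\F\ge0$ and $|S|\le1$. The case $\mu=0$ is the BK equation itself, and
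\be
\label{eq:muerror}
\|f^\mu_Y-f^{\mu=0}_Y\|\le\frac{\mu}{5}\,(e^{2cY}-1).
\ee
\item[(B)] For $\mu>0$ and $f=f^\mu$ the factorizable density obeys
\begin{align}
\label{eq:ladder}
\F(Y,\bk)={}&\Delta(Y,0,\bk)\,\F(0,\bk)+\int_0^Ydy\,\Delta(Y,y,\bk)\\
&\times\int\frac{d^2\bq}{\pi q^2}\,\ab(q)\,\theta(q-\mu)\,\V(y,\bk,\bq)\,\F(y,\bk+\bq),\nonumber
\end{align}
with the form factor and the saturation factor
\begin{align}
\Delta&=\exp\Big[-\int_y^Ydy'\int d^2\bu\,f(y',\bu)\,\Gamma(|\bk-\bu|)\Big],\label{eq:Delta}\\
\V&=\int d^2\bu\,f(y,\bu)\,\frac{\theta(|\bk-\bu|-\mu)\,\eta(\bk)\,\eta(\bk+\bq-\bu)}{\eta(\bk+\bq)\eta(\bk-\bu)+\eta(\bu)\eta(\bq)}.\label{eq:V}
\end{align}
The fraction is taken as zero when $\bk+\bq=\bu=0$. One has $0<\Delta\le1$ and $0\le\V\le4^{2+\kappa}$, and $\V\le2$ at fixed coupling. The series obtained by iterating (\ref{eq:ladder}) in the number of emissions sums to $\F$.
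\item[(C)] For $\mu>0$, $f^\mu_Y$ is the distribution of a Markov chain which starts from $f_0$ and jumps from $\bk$ to $\bk+\bq$ with the rate
\be
\label{eq:rate}
2\int d^2\bu\,f^\mu(Y,\bu)\,W_\mu(\bq,\bu-\bk-\bq)\,\theta(|\bu-\bk-\bq|-q).
\ee
With probability one it makes finitely many jumps up to any $Y$.
\end{itemize}

Eq.~(\ref{eq:ladder}) has no separate fusion term. The nonlinearity is contained in $\Delta$ and $\V$. In the dilute limit, $f\to\delta^2(\bu)$, one gets $\V=1$ for $k>\mu$ and $\Delta=e^{2\omega_\mu(k)(Y-y)}$, which is the BFKL ladder. At fixed coupling
\be
\Gamma(l)=\ab\ln(l^2/\mu^2-1)\qquad\mbox{for }l\ge2\mu,
\label{eq:Gfixed}
\ee
so the Regge form factor of \cite{KGBJS,KutakLC} is recovered for $k\gg\mu$. In a dense target $\V\to0$ as $k\to0$ at fixed $\bq$, which suppresses diffusion to small momenta. The idea of letting the form factor depend on the density was used for the GLR equation in \cite{SWZ1,SWZ2}.

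After division by $\F(Y,\bk)$ the first term of (\ref{eq:ladder}) is the probability of no earlier emission, and the integrand is the probability density of the preceding emission. Thus (B) defines a backward evolution with unit weights, and (C) a forward one.

\subsection{Positivity and uniqueness of the solution}
We prove (A) by comparing jumps in the distance $\|\cdot\|$, in the spirit of Tanaka's treatment of the Boltzmann equation \cite{Tanaka}. Identify transverse vectors with complex numbers and put $\bq=\zeta\bl$. The integrand of (\ref{eq:boltz}) is invariant under $\bq\to\bl-\bq$, so we may restrict it to ${\rm Re}\,\zeta<1/2$. Using also the symmetry between $\bk_1$ and $\bk_2$ we get
\be
\label{eq:L}
\partial_Y\langle\varphi,f\rangle=\langle L\varphi,f\otimes f\rangle,\qquad
L\varphi(\bk,\bu)=\int\nu(d\zeta)\,\lambda\,[\varphi(\bk+\zeta\bl)-\varphi(\bk)],
\ee
where $\bl=\bu-\bk$ and
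\begin{align}
\nu(d\zeta)&=\frac{d^2\zeta\;\theta(\frac12-{\rm Re}\,\zeta)}{\pi|\zeta|^2|1-\zeta|^2},\nonumber\\
\lambda(\zeta,l)&=\frac{\ab(|\zeta|l)\,\ab(|1-\zeta|l)}{\ab(l)}\,\theta(|\zeta|l-\mu).
\end{align}
For constant $\lambda$ and a plane wave, the right hand side of the evolution equation is $\ab\int\nu\,[S(\bar\zeta\br)S((1-\bar\zeta)\br)-S(\br)]$. This is the usual BK equation, and the relation is analogous to Bobylev's identity for Maxwell molecules \cite{Bobylev}. Eq.~(\ref{eq:Gfixed}) follows from the substitution $w=\zeta/(1-\zeta)$. It turns $\nu$ into $d^2w/\pi|w|^2$ on the unit disc. The circle $|\zeta|=t$ becomes a circle whose chords through the origin are cut into segments with product $t^2/(1-t^2)$.

\emph{Bounds on the kernel.} On the support of $\nu$ we have $|1-\zeta|\ge\max(\frac12,t)$, where $t=|\zeta|$. Hence $0\le\lambda\le A$ by (\ref{eq:coupling}). Moreover the density of $|\zeta|\nu$ in the variable $t$ is at most $2/\max(\frac12,t)^2$, which gives
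\be
\label{eq:nu}
\int|\zeta|\nu\le8,\qquad\int_{t<t_1}|\zeta|\nu\le8t_1,\qquad\int_{t_1<t<t_2}|\zeta|\nu\le4\ln\frac{t_2}{t_1}.
\ee
From now on $\varphi$ has Lipschitz constant at most one. Then
\be
\label{eq:size}
|L\varphi(\bk,\bu)|\le8A\,|\bk-\bu|.
\ee
Let $\tilde l\le l$ and $\tilde\lambda=\lambda(\zeta,\tilde l)$. The ratio of couplings changes by at most $3\kappa A\ln(l/\tilde l)$, and the change of the step function is controlled by the last bound in (\ref{eq:nu}). So $I=\int\nu|\zeta||\lambda-\tilde\lambda|$ is at most $(4+24\kappa)A\ln(l/\tilde l)$. It is also at most $8A$. Writing $lI=(l-\tilde l)I+\tilde lI$ and using $\tilde l\ln(l/\tilde l)\le l-\tilde l$ we obtain
\be
\label{eq:key}
\max(l,\tilde l)\int\nu\,|\zeta|\,|\lambda-\tilde\lambda|\le(12+24\kappa)A\,|l-\tilde l|.
\ee

Let $L_\epsilon$ be $L$ restricted to $|\zeta|>\epsilon>0$, and let $\Omega=A\,\nu(|\zeta|>\epsilon)<\infty$. The function $\psi(\bk,\bu)=\Omega\varphi(\bk)+L_\epsilon\varphi(\bk,\bu)$ equals
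\be
\label{eq:psi}
\psi=\int_{|\zeta|>\epsilon}\nu\,[\lambda\,\varphi(\bk+\zeta\bl)+(A-\lambda)\,\varphi(\bk)].
\ee
We claim that
\be
\label{eq:lip}
|\psi(\bk,\bu)-\psi(\tilde\bk,\tilde\bu)|\le(\Omega+c)|\bk-\tilde\bk|+c\,|\bu-\tilde\bu|.
\ee
To see this, replace $\lambda$ and $\tilde\lambda$ by their minimum in the two expressions (\ref{eq:psi}). The total error is bounded by (\ref{eq:key}), where $|l-\tilde l|\le|\bk-\tilde\bk|+|\bu-\tilde\bu|$. Since $\bk+\zeta\bl=(1-\zeta)\bk+\zeta\bu$, the remaining difference is at most $(\Omega+8A)|\bk-\tilde\bk|+8A|\bu-\tilde\bu|$. The two bounds add up to (\ref{eq:lip}).

\emph{The equation with a cut-off.} Define $P$ by $\Omega\langle\varphi,P(f,g)\rangle=\langle\psi,f\otimes g\rangle$. By (\ref{eq:psi}), $P$ is bilinear and maps two probability measures to a probability measure. The equation with $L_\epsilon$ is
\be
\label{eq:picard}
f_Y=e^{-\Omega Y}f_0+\Omega\int_0^Ydy\,e^{-\Omega(Y-y)}P(f_y,f_y).
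\ee
Its Picard iterates, started from $f_0$, are probability measures. They converge in total variation, because on such measures $f\mapsto P(f,f)$ has Lipschitz constant 2. Call the limit $f^\epsilon$. By (\ref{eq:size}), $\langle k,P(f,f)\rangle\le(1+16A/\Omega)\langle k,f\rangle$. Induction over the iterates and Fatou's lemma then give
\be
\label{eq:moment}
\langle k,f^\epsilon_Y\rangle\le e^{16AY}\langle k,f_0\rangle.
\ee

\emph{Stability.} Let $g$ be any solution, possibly signed, which starts from $f_0$ and has cut-offs $0\le\epsilon'\le\epsilon$ and $\mu'\in\{\mu,0\}$. Denote its operator by $L'$, and let $B$ bound its total variation up to rapidity $Y$. The difference $d=g-f^\epsilon$ has total mass zero and satisfies
\be
\label{eq:diff}
(\partial_Y+\Omega)\langle\varphi,d\rangle=\langle\psi,d\otimes f^\epsilon\rangle+\langle L_\epsilon\varphi,g\otimes d\rangle+\langle(L'-L_\epsilon)\varphi,g\otimes g\rangle.
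\ee
By (\ref{eq:lip}) the first term is at most $(\Omega+c)\|d\|$, since $f^\epsilon$ is a probability measure. The second is at most $cB\|d\|$. By (\ref{eq:nu}) the third is at most
\[
E=16AB\,\epsilon\,\langle k,|g|\rangle+8AB^2(\mu-\mu').
\]
Integrate (\ref{eq:diff}), take the supremum over $\varphi$ and apply Gronwall's lemma to $e^{\Omega Y}\|d_Y\|$. The divergent constant $\Omega$ cancels:
\be
\label{eq:stab}
\|g_Y-f_Y^\epsilon\|\le\int_0^Ydy\,e^{c(1+B)(Y-y)}E(y).
\ee

\emph{Removal of the cut-off.} Take $\mu'=\mu$ and $g=f^{\epsilon'}$. By (\ref{eq:moment}) and (\ref{eq:stab}), $f^\epsilon$ is a Cauchy family as $\epsilon\to0$, uniformly on bounded intervals of $Y$. Probability measures with finite mean are complete in the distance $\|\cdot\|$ \cite{Villani}, so the limit $f^\mu$ is such a measure. For any $\epsilon_1>0$ the function $L_{\epsilon_1}\varphi$ is Lipschitz in both arguments. For $\epsilon<\epsilon_1$ it differs from $L_\epsilon\varphi$ and from $L\varphi$ by at most $8A\epsilon_1|\bk-\bu|$. We can therefore pass to the limit in the equation, first $\epsilon\to0$ and then $\epsilon_1\to0$, and $f^\mu$ solves (\ref{eq:L}).

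If $g$ is any other solution, (\ref{eq:stab}) with $\epsilon'=0$ shows that $f^\epsilon\to g$, so $g=f^\mu$. Finally take $g=f^{\mu=0}$, $B=1$ and $\epsilon\to0$. This gives (\ref{eq:muerror}), because $8A/2c\le1/5$. The proof of (A) is complete.

\subsection{Resummation and the sum over emissions}
Let $\mu>0$ and $f=f^\mu$. The bound on the density of $\nu$ gives
\be
\label{eq:Gbound}
\Gamma(l)=\int\nu\,\lambda\le8A\ln(2+2l/\mu).
\ee
The gain and loss terms of (\ref{eq:boltz}) are thus separately finite measures, and
\begin{align*}
\partial_Yf(\bk)={}&\int d^2\bk_1d^2\bu\,f(\bk_1)f(\bu)\,W_\mu(\bk-\bk_1,\bu-\bk)\\
&-f(\bk)\int d^2\bu\,f(\bu)\,\Gamma(|\bk-\bu|).
\end{align*}
The gain term is symmetric in $\bk_1$ and $\bu$. It is unchanged if we insert a factor $2h$, for any $h\ge0$ with $h(\bk;\bk_1,\bu)+h(\bk;\bu,\bk_1)=1$. The loss rate is bounded on bounded sets of $(Y,\bk)$ and can be exponentiated. We obtain $f=\Delta f_0+Tf$, where $T$ is the positive linear operator
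\begin{align*}
(T\rho)(Y,\bk)=2\int_0^Ydy\,\Delta(Y,y,\bk)\int& d^2\bk_1d^2\bu\,\rho(y,\bk_1)f(y,\bu)\\
&\times h\,W_\mu(\bk-\bk_1,\bu-\bk).
\end{align*}

We show that for every such $h$
\be
\label{eq:series}
f=\sum_{n\ge0}T^n(\Delta f_0).
\ee
The remainder $T^nf$ decreases to a measure $\rho$ with $0\le\rho\le f$ and $\rho=T\rho$. Let $m(Y)$ be its mass, and let $M$ bound $\langle k,f_y\rangle$ on the interval considered. The mean of $|\bk_1-\bu|$ in the probability measure $\rho\otimes f/m$ is at most $2M/m$. From $h\le1$, $\Delta\le1$, (\ref{eq:Gbound}) and Jensen's inequality we get
\[
m(Y)\le16A\int_0^Ydy\,m(y)\ln\Big(2+\frac{4M}{\mu\,m(y)}\Big).
\]
The integrand is increasing in $m$, and its reciprocal is not integrable at $m=0$. Osgood's lemma gives $m=0$, which proves (\ref{eq:series}).

To obtain (C) choose $h=\theta(|\bk-\bu|-|\bk-\bk_1|)$. The integral of $2hW_\mu$ over $\bk$ is then $\Gamma$, so the total of the rate (\ref{eq:rate}) equals the loss rate in (\ref{eq:Delta}). The $n$-th term of (\ref{eq:series}) is therefore the probability of reaching $\bk$ in exactly $n$ jumps. These terms have total mass one, so the number of jumps is finite.

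To obtain (B) choose
\be
h=\frac{\eta(\bk_1)\eta(\bk-\bu)}{\eta(\bk_1)\eta(\bk-\bu)+\eta(\bu)\eta(\bk-\bk_1)}.
\ee
Multiply $f=\Delta f_0+Tf$ by $\eta(\bk)$ and put $\bk_1=\bk+\bq$. The factor $\eta(\bk_1)$ turns $f(\bk_1)$ into $\F(\bk_1)$, and $\eta(\bk-\bu)$ cancels one pole of $W$. The result is (\ref{eq:ladder}), and (\ref{eq:series}) becomes its iteration.

It remains to bound $\V$. Ptolemy's inequality for the points $0,\bk,\bk_1,\bu$ reads
\[
k\,|\bk_1-\bu|\le k_1|\bk-\bu|+u\,q.
\]
Squaring it gives $\V\le2$ at fixed coupling. In general consider the smallest of the four lengths on the right. If it is $u$, then $k\le2|\bk-\bu|$ and $|\bk_1-\bu|\le2k_1$. By (\ref{eq:coupling}), $\eta$ increases with the length and $\eta(2\bl)\le2^{2+\kappa}\eta(\bl)$. So the numerator in (\ref{eq:V}) is at most $4^{2+\kappa}$ times the first term of the denominator. The other three cases follow by relabelling the points. This completes the proof of (B).

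\subsection{Coupling which runs with the dipole size}
Statement (A) depends on the form of the kernel (\ref{eq:W}). In line with the arguments of \cite{GP}, we now prove that it fails for the parent dipole and the smallest dipole prescriptions, for every nonconstant coupling which obeys our assumptions. Put $a(r)=\ab(1/r)$, $r_1=|\zeta|r$ and $r_2=|1-\zeta|r$. These equations are
\[
\partial_YS(r)=\int_{|\zeta|>\epsilon}\nu\,b\,[S(r_1)S(r_2)-S(r)],\qquad b=a(r)\ \mbox{ or }\ b=a(\min(r,r_1)).
\]
We start from $S=e^{-t^2}$, with $t=Qr$, for which $f_0$ is a Gaussian. Then $N=1-S$ stays in $[0,1]$. The constants $C$ below do not depend on $Q$, $Y\le1$ or $\epsilon<1$, so the conclusion holds also in any limit $\epsilon\to0$.

Suppose that a bounded function $u$ satisfies
\be
\label{eq:lin}
\partial_Yu(r)=\int_{|\zeta|>\epsilon}\nu\,b\,[s_1u(r_1)+s_2u(r_2)-u(r)]+j,\qquad0\le s_1,s_2\le1.
\ee
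Since $r_1+r_2-r\le2|\zeta|r$, comparison with a function proportional to $r$ gives
\be
\label{eq:comp}
\sup_r\frac{|u(Y)|}{t}\le e^{16a_0Y}\Big(\sup_r\frac{|u(0)|}{t}+\int_0^Ydy\,\sup_r\frac{|j|}{t}\Big).
\ee
The function $N$ obeys (\ref{eq:lin}) with $s_1=S(r_2)$, $s_2=1$ and $j=0$. Hence $N\le Ct$, and so $N\le C\sqrt t$. Its initial derivative is
\[
v(r)=\int_{|\zeta|>\epsilon}\nu\,b\,(e^{-t^2}-e^{-\sigma t^2}),\qquad\sigma=|\zeta|^2+|1-\zeta|^2.
\]
From $|\sqrt\sigma-1|\le2|\zeta|$ and $|r\partial_rb|\le\kappa a_0$ we get $|v|+|r\partial_rv|\le Ct$ and $|v|\le C\sqrt t$. For small $t$ the region $|\zeta|<1$ contributes $O(t^2)$. Elsewhere $b=a(r)$, and expanding at large $|\zeta|$ gives
\[
v=a(r)\int_1^\infty\frac{d|\zeta|}{|\zeta|^3}\big(1-e^{-2|\zeta|^2t^2}\big)+O(t^2)=t^2\Big[a(r)\ln\frac1{t^2}+O(1)\Big].
\]

The remainder $u=N(Y)-N(0)-Yv$ obeys (\ref{eq:lin}) with $s_1=\bar S(r_2)$ and $s_2=\bar S(r_1)$, where $\bar S=[S(Y)+S(0)]/2$. Its source is
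\[
j=Y\int_{|\zeta|>\epsilon}\nu\,b\,\big[s_1v(r_1)+v(r_2)-v(r)-(1-s_2)v(r_2)\big].
\]
The bracket is bounded by $Ct\,(|\zeta|+|\zeta|^{1/2}|1-\zeta|^{1/2})$, which is integrable with $\nu$. Thus $|j|\le CYt$, and (\ref{eq:comp}) gives $|u|\le CY^2t$.

Now fix $r$ with $a(2r)>a(r)$ and take $Y=t^2$. Then
\[
N(Y,2r)-4N(Y,r)=4t^4\Big[\big(a(2r)-a(r)\big)\ln\frac1{t^2}+O(1)\Big],
\]
which is positive for small $Q$. But $f\ge0$ would imply $N(2r)\le4N(r)$, because $1-\cos2\phi\le4(1-\cos\phi)$. So positivity is lost.

\subsection{Extension with the kinematical constraint}
At small $x$ an important restriction on real emissions is the kinematical constraint $zq^2<k^2$ \cite{KMS}, where $\ln(1/z)$ is the rapidity step. For $q>k$ it is stronger than the CCFM ordering condition $zq<p$ at the hard scale $p=k$. In coordinate space such constraints are imposed by shifting the rapidities of the daughter dipoles \cite{MS,Beuf,Ducloue}. We apply this idea to (\ref{eq:L}), with $\mu=0$, and define
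\begin{align}
\label{eq:kc}
\partial_Y\langle\varphi,f_Y\rangle=\int\nu(d\zeta)\int& d^2\bk\,d^2\bu\,f(Y,\bk)\,f(Y-\tau,\bu)\\
&\times\lambda(\zeta,l)\,[\varphi(\bk+\zeta\bl)-\varphi(\bk)].\nonumber
\end{align}
Here $\tau=\ln(|1-\zeta|^2/|\zeta|^2)\ge0$, and $f=\delta^2(\bk)$ at negative rapidities. The choice of $\tau$ is a prescription, which we do not derive from diagrams. The equation has the following properties:
\begin{itemize}
\item its dilute limit is the running coupling BFKL equation with the constraint $\theta(k^2-zq^2)$,
\item it has exactly one solution, which is a probability measure for all $Y$,
\item the solution is reproduced up to $O(\epsilon)$, on bounded intervals of $Y$, by a Markov chain with resolution $|\zeta|>\epsilon$.
\end{itemize}

For the first property linearize around $\delta^2(\bk)$. Let $\bk'$ be the nonzero incoming momentum, $\bk$ the outgoing one and $\bq=\bk'-\bk$. If $\bk'$ belongs to the first factor $f$, then $\bk=(1-\zeta)\bk'$. This covers $q<k$, with no shift. If it belongs to the second factor, then $\bk=\zeta\bk'$. This covers $q>k$, with $\tau=\ln(q^2/k^2)$. In both cases the rate is $2W(\bq,\bk)$, and the loss rate is still $\Gamma$. After multiplication by $\eta(\bk)$ and integration over $Y$ the real term is
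\[
\int_{x/x_0}^1\frac{dz}{z}\int\frac{d^2\bq}{\pi q^2}\,\ab(q)\,\theta(k^2-zq^2)\,\F(Y+\ln z,\bk+\bq),
\]
as claimed.

For the second property we repeat the proof of (A). At $\mu=0$ the argument leading to (\ref{eq:key}) works for each $\zeta$ separately and gives $\max(l,\tilde l)|\lambda-\tilde\lambda|\le(1+3\kappa)A|l-\tilde l|$. The integrand of (\ref{eq:psi}) therefore has the Lipschitz constants $A+(2+3\kappa)A|\zeta|$ in $\bk$ and $(2+3\kappa)A|\zeta|$ in $\bu$. Their integrals are at most $\Omega+c$ and $c$, so the second measure may depend on $\zeta$. Because $\tau\ge0$, the iteration (\ref{eq:picard}) and the bound (\ref{eq:moment}) go through with suprema over earlier rapidities. The same holds for the bound on $E$. The second term of (\ref{eq:diff}) is now at most $cBD$, where $D(Y)=\sup_{y\le Y}\|d_y\|$. Hence
\[
D(Y)\le\int_0^Ydy\,e^{c(Y-y)}[cBD(y)+E(y)],
\]
and $D=O(\epsilon)$ by Gronwall's lemma. Existence, positivity and uniqueness follow as before.

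The chain in the third property proposes $\zeta$ with the rate $A\nu$ on $|\zeta|>\epsilon$ and draws $\bu$ from $f^\epsilon_{Y-\tau}$. It accepts the jump $\bk\to\bk+\zeta\bl$ with probability $\lambda/A$. Its distribution and $f^\epsilon$ solve the same linear equation with bounded rates, so they coincide.

\section{Conclusions and outlook}
The running coupling BK equation (\ref{eq:bk}) is a Boltzmann equation in transverse momentum. It has a unique solution, which keeps the factorizable gluon density nonnegative. The conflict with positivity noted in \cite{GP} is therefore absent for the kernel (\ref{eq:W}). Compared with the resummed equations of \cite{KGBJS,Kutak12,KutakLC}, eq.~(\ref{eq:ladder}) includes the running coupling and the azimuthal dependence, has only nonnegative weights and gives a convergent sum over emissions. Compared with \cite{SWZ1,SWZ2,Ke}, the cascade reproduces the BK density and not the GLR one.

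The emissions generated here are those of the evolution equation. Multi-gluon cross sections on a dense target involve higher correlators of Wilson lines \cite{CS}, and we do not claim to reproduce them. We have also not included the hard scale and the $1/(1-z)$ term of the CCFM equation. Since saturation enters (\ref{eq:ladder}) only through two nonnegative factors, this equation is a natural starting point for adding them.

\end{document}
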